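# A short proof that joins of Cantor sets are Tits rigid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chao and Swenson proved that the join of two Cantor sets and its suspension are Tits rigid. We give a short proof of both statements from textbook facts. Brouwer's no-retraction theorem shows that the group acts minimally on the product of the two Cantor sets. All distances from one set to the other are therefore equal, and two triangle inequalities show that their common value is $\pi/2$. The method extends to joins of any finite number of Cantor sets and to their suspensions.

## 1. Introduction

Throughout, a group $G$ acts geometrically (properly, cocompactly and by isometries) on a proper CAT(0) space $X$. A compact metrizable space is *Tits rigid* if any two such boundaries $\partial X$, $\partial X'$ homeomorphic to it admit a bijection that is both a homeomorphism of visual boundaries and an isometry of Tits boundaries.

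Let $P$ be either empty or a two-point set. Thus the join $P*Z$ is either $Z$ or its suspension. A join of $P$ with Cantor sets carries, besides its usual compact topology, a *standard metric* $\rho$: put distinct points of each factor at distance $\pi$, and take the spherical join [BH, I.5.13].

**Theorem A** (Chao–Swenson [CS]). *Let $A$ and $B$ be Cantor sets. If $\partial X$ is homeomorphic to $P*A*B$, then some homeomorphism $P*A*B\to\partial X$ is an isometry from $\rho$ to the Tits metric. In particular, $A*B$ and its suspension are Tits rigid.*

**Previous work.** Ruane [Ru] determined the Tits boundary when $\partial X$ is the suspension of one Cantor set. Chao [C] treated $A*B$ when $G$ contains $\mathbb Z^2$.

The proof in [CS] is the only proof of Theorem A that I know. It uses Chao's theorem, results on centralizers of hyperbolic elements, the Papasoglu–Swenson bound on the distance to an invariant set [PS], and the pulling ultrafilters of Guralnik–Swenson [GS]. These feed into a case analysis of lengths of loops. The suspension further requires dimension theory, Moore's characterization of the arc, and an isotopy between two suspension structures.

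Ricks [Ri] later obtained related splitting criteria for one-dimensional Tits boundaries, using the folding maps of [GS] and Lytchak's rigidity theorem.

**What is new.** Sections 2–4 prove Theorem A without quoting any of these results. The new step is Lemma 5, which shows that a finite-index subgroup of $G$ acts minimally on $A\times B$. It is proved topologically, before anything is known about distances from $A$ to $B$, and it replaces both the $\mathbb Z^2$ case and the case analysis. No hyperbolic elements, flat planes or ultrafilters occur, and the join and its suspension are treated together.

Section 5, which is not needed for Theorem A, proves the following extension. Chao and Swenson proposed these spaces as candidates for Tits rigidity in the final section of [CS]. To my knowledge the result is new for $n\ge3$.

**Theorem B.** *Theorem A holds with $A*B$ replaced by a join $C_1*\dots*C_n$ of any $n\ge2$ Cantor sets.*

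### Background

On $\partial X$, topological terms refer to the visual topology. Metric terms refer to the angle metric $\angle=\sup_{x\in X}\angle_x$, whose induced length metric is the Tits metric. The standard metrics in Theorems A and B are geodesic, so it suffices to prove both theorems for $\angle$.

We use the following facts from [BH].

- **(F1)** The metric $\angle$ is $G$-invariant and lower semicontinuous, and its topology is at least as fine as the visual one. It is CAT(1). In particular, points $x,y$ with $\angle(x,y)<\pi$ are joined by a unique geodesic $[x,y]$. (II.9.5, II.9.7, II.9.13.)
- **(F2)** For fixed $x\in X$, the function $\angle_x$ is continuous on $(\bar X\setminus\{x\})^2$, where $\bar X=X\cup\partial X$. For distinct $x,y\in X$ and $z\in\partial X$, we have $\angle_x(y,z)+\angle_y(x,z)\le\pi$. (II.9.2, II.9.3.)
- **(F3)** The lines parallel to a given line fill a closed convex subset $\mathbb R\times Y$. Its boundary is the suspension of $\partial Y$ topologically, and the spherical suspension metrically. (II.2.14, II.8.11, II.9.11.)

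We also use the theorems of Tietze and Brouwer, and Neumann's lemma [N]: *a group is not a finite union of cosets of subgroups of infinite index.*

Fix $o\in X$. By cocompactness, every point of $\partial X$ is the limit of a sequence $g_ko$ with $g_k\in G$.

## 2. Three general lemmas

The first lemma is an elementary form of the argument for almost geodesic completeness in [O, GO]. For top-dimensional round Tits spheres, density of the translates was shown in [BMS]. Here nothing is assumed about the Tits metric on the sphere.

**Lemma 1.** *Let $S\subset\partial X$ be a topological sphere that is a retract of $\partial X$.*

1. *There is a compact set $K\subset X$ such that, for every $y\in X$, some ray from $y$ to a point of $S$ meets $K$.*
2. *If $g_ko\to p\in\partial X$, then there are $z_k\in S$ with $g_kz_k\to p$.*

*Proof.* Identify $S$ with the unit sphere of some $\mathbb R^m$. By Tietze's theorem, the retraction extends to a continuous map $f:\bar X\to\mathbb R^m$. Then $K=f^{-1}(0)$ is a compact subset of $X$.

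The rays from $y$ to $S$ define a continuous map from the cone on $S$, which is a ball, into $\bar X$. Its composition with $f$ is the identity on $S$, and so has a zero by the no-retraction theorem. This proves (1).

Taking $y=g_k^{-1}o$ gives $z_k\in S$ such that the ray from $o$ to $g_kz_k$ meets $g_kK$. This ray passes within a fixed distance of $g_ko$, so $g_kz_k\to p$. ∎

The next two lemmas are known. Lemma 2 is a form of $\pi$-convergence [PS], and Lemma 3 is essentially due to Ruane (see [PS, Lemma 26]). We include direct proofs.

**Lemma 2.** *If $C\subset\partial X$ is nonempty, closed and $G$-invariant, then for every $p\in\partial X$,*
$$\operatorname{diam}C\le2\bigl(\pi-\angle(p,C)\bigr).$$

*Proof.* Choose $g_k$ with $g_ko\to p$ and $g_k^{-1}o\to q$ for some $q\in\partial X$. Given $c\in C$, pass to a subsequence with $g_kc\to c'\in C$. For $x,y\in X$, applying (F2) to the triangle with vertices $x,\ g_k^{-1}y,\ c$ gives
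$$\angle_x(g_k^{-1}y,c)+\angle_y(g_kx,g_kc)\le\pi .$$
Let $k\to\infty$, and then take suprema over $x$ and $y$. This gives $\angle(q,c)+\angle(p,c')\le\pi$. Hence all of $C$ lies within distance $\pi-\angle(p,C)$ of $q$. ∎

**Lemma 3.** *If $G$ fixes $\xi\in\partial X$, then $\partial X=\partial(\mathbb R\times Y)$ for a closed convex subset $\mathbb R\times Y\subset X$, with $\xi$ an end of the factor $\mathbb R$.*

*Proof.* Let $\gamma$ be a ray to $\xi$, and let $\Sigma$ be a finite generating set of $G$. There is a constant $D$ such that each element of $\Sigma$ moves each point of $\gamma$ by at most $D$.

Choose $g_k$ so that the points $g_k\gamma(k)$ stay bounded. After passing to a subsequence, the rays $\gamma_k(t)=g_k\gamma(k+t)$, $t\ge-k$, converge to a line $\ell$. They all end at $\xi$, and hence so does $\ell$.

The elements of $g_k\Sigma g_k^{-1}$ move each point of $\gamma_k$ by at most $D$. By properness, we may assume that this generating set is independent of $k$. Its elements then carry $\ell$ to parallel lines, so $G$ preserves the parallel set $\mathbb R\times Y$ of $\ell$. By cocompactness, $X$ lies within bounded distance of this closed convex set, so the two have the same boundary. ∎

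## 3. The action on the join

Identify $\partial X$ with $P*C_1*\dots*C_n$. Theorem A needs only $n=2$, but the arguments of this section are the same for all $n$.

Points of the $C_i$ are called *vertices*. A *face* is a subjoin $P*v_1*\dots*v_k$, where $0\le k\le n$ and the vertices $v_j$ come from different factors. A *chamber* is a face with $k=n$. For $n=2$, the chambers are arcs if $P=\emptyset$, and discs otherwise.

Write points of the join as $t_0\xi+t_1c_1+\dots+t_nc_n$, and put
$$U_i=\{t_i>0\},\qquad U=U_1\cap\dots\cap U_n .$$
The set $U$ is the product of $C_1\times\dots\times C_n$ with an open ball, and the closures of its components are the chambers.

The coordinate $c_i:U_i\to C_i$ is continuous, so it is constant on connected sets. It is not constant on any nonempty open set. Hence:

$$\partial X\text{ is not locally connected at any point outside }P.\tag{$*$}$$

The next lemma uses local topology, as in [CS], to make the join structure invariant.

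**Lemma 4.** *After passing to a finite-index subgroup of $G$ and adjusting the identification, we have the following.*

1. *$G$ fixes $P$ pointwise, preserves each $C_i$, and permutes the faces. Every point outside $P$ has infinite orbit.*
2. *If $P\ne\emptyset$, then $\partial X=\partial(\mathbb R\times Y)$ is a suspension as in (F3), with poles $P$. Every chamber is a union of meridians of this suspension. For every vertex $v$, the arc $P*v$ is a meridian that meets the equator $\partial Y$ at $v$.*

*Proof.* We claim that a point $z$ lies in $U$ exactly when it has an open neighbourhood whose components are all locally connected. If $z\in U$, then $U$ is such a neighbourhood.

Suppose $z\notin U_i$, and let $N$ be an open neighbourhood of $z$. Take a segment from $z$ into the interior of a chamber, and let the $i$-th vertex of the chamber range over $C_i$. This gives a family of segments starting at $z$. If they are short enough, they all lie in $N$, and hence in one component $N_0$ of $N$. Their endpoints form a copy of $C_i$, so $c_i$ is not locally constant on $N_0\cap U_i$. Thus $N_0$ is not locally connected, which proves the claim.

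Consequently, every homeomorphism of $\partial X$ preserves $U$. It therefore permutes the chambers and their intersections, which are the faces. In particular, it preserves $P$ and permutes the faces $P*v$. Distinct vertices belong to the same factor exactly when no chamber contains both. So, after passing to a finite-index subgroup, $G$ fixes $P$ pointwise and preserves each $P*C_i$.

If a point has finite orbit, then Lemma 3, applied to its stabilizer, makes it a pole of a suspension. A suspension is locally connected at its poles, so the point lies in $P$ by $(*)$. This finishes the proof when $P=\emptyset$.

Suppose $P\ne\emptyset$. Lemma 3 gives $\partial X=\partial(\mathbb R\times Y)$, and the poles are $P$ by $(*)$. The equator $\partial Y$ consists of the points at distance $\pi/2$ from the poles, so it is $G$-invariant.

Sliding along the meridians is a flow by homeomorphisms. It preserves $U$, hence each component of $U$, hence each face. Thus chambers are unions of meridians, and each arc $P*v$ is a meridian. This meridian meets the equator at a point $\bar v$ that depends continuously on $v$.

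Finally, use the original join coordinates to write $\partial X\setminus P=J\times\mathbb R$, where $J=C_1*\dots*C_n$ sits at height $0$. Then $\bar v=(v,h(v))$ with $h$ continuous. Extend $h$ continuously to $J$. The shear $(x,s)\mapsto(x,s+h(x))$ extends to a homeomorphism of $\partial X$ that preserves every face and takes each $v$ to $\bar v$. After composing the identification with it, we have $v=\bar v$. Then $C_i=(P*C_i)\cap\partial Y$ is $G$-invariant. ∎

We assume the conclusions of Lemma 4 from now on. An *octahedron* is a subjoin
$$P*\{u_1,v_1\}*\dots*\{u_n,v_n\},\qquad u_i\ne v_i\in C_i .$$
It is a sphere. It is also a retract of $\partial X$, because each $C_i$ retracts onto $\{u_i,v_i\}$. The following lemma is the key step.

**Lemma 5.** *Let $p_i\in C_i$ for $i=1,\dots,n$, and let $V$ be a finite set of vertices. There is a sequence $g_k\in G$ such that $g_kv\to p_i$ for every $i$ and every $v\in V\cap C_i$.*

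*Proof.* Choose $g_k$ with $g_ko\to p=\frac1n(p_1+\dots+p_n)$. Fix $i$, and let $d$ be a metric inducing the Cantor topology on $C_i$.

Given distinct $u,v\in C_i$, apply Lemma 1(2) to an octahedron containing them. The resulting points $g_kz_k$ converge to $p\in U_i$, and $g_kz_k$ lies in a chamber whose $i$-th vertex is $g_ku$ or $g_kv$. By continuity of $c_i$,
$$\min\{d(g_ku,p_i),\,d(g_kv,p_i)\}\to0 .$$
If $g_ku\not\to p_i$ for some $u\in C_i$, pass to a subsequence along which $g_ku$ stays away from $p_i$. Then $g_kv\to p_i$ for every other $v\in C_i$.

Doing this for each $i$, we obtain the required convergence for all vertices outside a finite set $E$. The elements $h\in G$ with $hV\cap E\ne\emptyset$ form a finite union of cosets of vertex stabilizers, and these stabilizers have infinite index. By Neumann's lemma, some $h$ satisfies $hV\cap E=\emptyset$. The sequence $g_kh$ has the required property. ∎

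## 4. Proof of Theorem A

Let $n=2$, $A=C_1$ and $B=C_2$. Put $W=\partial X$ if $P=\emptyset$, and $W=\partial Y$ otherwise. By (F1), applied also to $Y$, the closed set $W$ contains the geodesic between any two of its points at distance less than $\pi$. By Lemma 4,
$$W\setminus U_1=B,\qquad W\setminus U_2=A .$$
It suffices to find a homeomorphism $\Phi:A*B\to W$ that is an isometry from $\rho$ to $\angle$. If $P\ne\emptyset$, we then suspend $\Phi$, using (F3).

**Step 1. The distance $\angle(a,b)$ is a constant $L$ for $a\in A$ and $b\in B$.**

Given pairs $(a,b)$ and $(a',b')$, Lemma 5 provides $g_k$ with $g_ka'\to a$ and $g_kb'\to b$. Lower semicontinuity gives $\angle(a,b)\le\angle(a',b')$. The reverse inequality follows by symmetry.

**Step 2. Distinct points of $A$ are at distance $\pi$, and likewise for $B$. Moreover, $L=\pi/2$.**

Suppose that $a\ne a'$ lie in $A$ and $\angle(a,a')<\pi$. Since $c_1$ is constant on connected sets, the geodesic $[a,a']$ must leave $U_1$. So it meets $B$, and $\angle(a,a')=2L$. But then every point of $B$ is a midpoint of $a$ and $a'$, which contradicts uniqueness of the geodesic. The same argument applies to $B$.

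The triangle inequality through a point $b\in B$ now gives $\pi\le2L$. Lemma 2, with $C=A$ and $p=b$, gives $\pi\le2(\pi-L)$. Hence $L=\pi/2$.

**Step 3. The homeomorphism.**

Parametrize $A*B$ by $(a,b,t)$ with $0\le t\le\pi/2$. Let $\Phi(a,b,t)$ be the point of $[a,b]$ at distance $t$ from $a$.

Continuity follows as in [CS]. If $(a_k,b_k,t_k)\to(a,b,t)$, then every limit point $z$ of $\Phi(a_k,b_k,t_k)$ satisfies $\angle(a,z)\le t$ and $\angle(z,b)\le\pi/2-t$. This forces $z=\Phi(a,b,t)$.

By Step 2, the interior of $[a,b]$ contains no vertex. It therefore lies in a single component of $U$, whose closure must be the chamber $P*a*b$. So $\Phi$ is injective.

If $P=\emptyset$, then $[a,b]$ is the whole arc $a*b$. Otherwise, the meridians through $[a,b]$ form a disc inside the disc $P*a*b$. The two discs have the same boundary circle, so they are equal by the no-retraction theorem. In both cases $W\cap(P*a*b)=[a,b]$, so $\Phi$ is onto. By compactness, $\Phi$ is a homeomorphism.

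**Step 4. The isometry.**

The metric $\rho$ on $A*B$ is the path metric of the complete bipartite graph on $A$ and $B$ with edges of length $\pi/2$. Transport it to $W$ by $\Phi$. It agrees with $\angle$ on each edge $[a,b]$, so $\angle\le\rho\le\pi$.

If $\angle(x,y)<\pi$, then $[x,y]$ contains at most two vertices, by Step 2. Each of the remaining pieces of $[x,y]$ lies in one component of $U$, and hence in one edge. So $\rho(x,y)\le\angle(x,y)$. Therefore $\rho=\angle$, and Theorem A is proved. ∎

## 5. More factors: proof of Theorem B

Now let $n\ge2$ be arbitrary. As in [GS], we consider pointwise limits of group elements. Let $\mathcal E$ be the closure of the image of $G$ in the compact product space $(\partial X)^{\partial X}$.

Every $T\in\mathcal E$ fixes $P$ pointwise, maps each $C_i$ into itself, and is $1$-Lipschitz by lower semicontinuity. It also maps the chamber with vertices $v_1,\dots,v_n$ into the chamber with vertices $Tv_1,\dots,Tv_n$, because membership in a chamber is a closed condition on the point and the vertices.

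By Lemma 5 and the finite intersection property, for each chamber $\sigma$ there is $T_\sigma\in\mathcal E$ that sends all of each $C_i$ to the $i$-th vertex of $\sigma$. Thus $T_\sigma(\partial X)\subset\sigma$.

**Lemma 6.** *Let $F$ be a nonempty face.*

1. *$(F,\angle)$ is compact, and $T_\sigma$ fixes $F$ pointwise for every chamber $\sigma\supset F$.*
2. *Suppose $F=a*F'$, where $a\in C_i$ and $F'$ is a nonempty face with no vertex in $C_i$. Then $\angle(a,w)=\angle(C_i,w)<\pi$ for every $w\in F'$, and $F=\bigcup_{w\in F'}[a,w]$.*

*Proof.* We induct on the number of vertices. The cases where $F$ is $P$ or a single point are clear.

Let $F=a*F'$ be as in (2), and take $w\in F'$ and a chamber $\sigma\supset F$. The $1$-Lipschitz map $T_\sigma$ fixes $w$ and sends $C_i$ to $a$. Hence $\angle(a,w)=\angle(C_i,w)$, and this is less than $\pi$ by Lemma 2. By uniqueness of geodesics, $T_\sigma$ fixes $[a,w]$ pointwise. Consequently
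$$[a,w]\subset\bigcap_{\sigma\supset F}\sigma=F .$$

Define $f:F\to F$ by sending the join arc from $a$ to $w$ onto $[a,w]$ at constant speed. Since $(F',\angle)$ is compact, the two topologies agree on $F'$. Geodesics of length less than $\pi$ vary continuously with their endpoints [BH, II.1.4]. So $f$ is continuous as a map from $F$ to $(F,\angle)$. It fixes $F'$ pointwise and, by induction, maps each subface of $F$ into itself.

Identify $F$ with the set of unit vectors $(s,t_1,\dots,t_k)$ with all $t_j\ge0$, omitting $s$ if $P=\emptyset$. The subfaces are given by the vanishing of some of the $t_j$. The only possible antipodal pair in this model is $P$, which $f$ fixes pointwise. So $f$ is homotopic to the identity along great circles. This homotopy preserves each subface, and hence the boundary sphere of the ball $F$. It follows that $f$ has degree one and is onto. All the assertions follow. ∎

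**Distances to vertices.** Fix $i$, and let $w\notin U_i$. By Lemma 6, the number $L(w)=\angle(a,w)$ is independent of $a\in C_i$. In particular, $L(gw)=L(w)$ for all $g\in G$.

Suppose that distinct $a,a'\in C_i$ satisfy $\angle(a,a')<\pi$. Then $[a,a']$ contains a point $w\notin U_i$, and $\angle(a,a')=2L(w)$. This point is not in $P$, since $L=\pi/2$ there. So $Gw$ is an infinite set of midpoints of $a$ and $a'$, a contradiction.

Hence $\angle(a,a')=\pi$. The two inequalities of Step 2 then give $L(w)=\pi/2$ for every $w\notin U_i$.

**A $1$-Lipschitz parametrization.** Put $M_m=P*C_1*\dots*C_m$. We construct continuous maps $\Phi_m:M_m\to M_m$ that send each face onto itself and are $1$-Lipschitz from $\rho$ to $\angle$. Start with the identity of $M_0=P$, or of $M_1=C_1$ if $P=\emptyset$.

Given $\Phi_{m-1}$, write $M_m=C_m*M_{m-1}$. For $0\le t\le\pi/2$, let $\Phi_m(a,w,t)$ be the point of $[a,\Phi_{m-1}(w)]$ at distance $t$ from $a$. This map is continuous by the argument of Step 3, and it sends each face onto itself by Lemma 6(2).

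Consider two points $(a,w,t)$ and $(a,w',t')$ of the same cone $a*M_{m-1}$.

- If $\rho(w,w')=\pi$, their $\rho$-distance is $t+t'$. This bounds the distance between their images by the triangle inequality.
- If $\rho(w,w')<\pi$, the triangle with vertices $a,\ \Phi_{m-1}(w),\ \Phi_{m-1}(w')$ has two sides of length $\pi/2$ and a third of length at most $\rho(w,w')$. The CAT(1) inequality gives the required bound.

So $\Phi_m$ is $1$-Lipschitz on each cone. Points in different cones are joined by a $\rho$-geodesic passing through $M_{m-1}$, so $\Phi_m$ is $1$-Lipschitz on all of $M_m$.

**The map $\Phi=\Phi_n$ is an isometry.** Given $x,y\in M_n$, choose an octahedron $S$ containing both. It is a round sphere for $\rho$, and $\Phi(S)=S$.

Apply Lemma 1(1) to a sequence of points of $X$ tending to $\Phi(x)$. The resulting rays all meet $K$, so a subsequence converges to a line from $\Phi(x)$ to a point $\Phi(x')$ with $x'\in S$. Thus $\angle(\Phi x,\Phi x')=\pi$, and hence $\rho(x,x')=\pi$. Since $S$ is round,
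$$\pi\le\angle(\Phi x,\Phi y)+\angle(\Phi y,\Phi x')\le\rho(x,y)+\rho(y,x')=\pi .$$
Therefore $\angle(\Phi x,\Phi y)=\rho(x,y)$. In particular, $\Phi$ is a continuous bijection of compact Hausdorff spaces, and so it is also a homeomorphism. This proves Theorem B. ∎
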